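\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\MW}{\mathrm{MW}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Error Threshold of the Toric Code in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The toric code stores quantum information in the homology of the $D$-dimensional cubic torus, with one qubit on each $k$-cell. Its threshold $p_c(D,k)$ against independent errors is the transition point of a disordered $\mathbb Z_2$ gauge theory on the Nishimori line. From replicas and duality, Takeda, Sasamoto and Nishimori conjectured that $h(p_c(D,k))+h(p_c(D,D-k))=1$, where $h$ is the binary entropy. For $D=2k$ this gives the hashing bound $0.110028\ldots$. Numerically the relation is accurate, but not exact, in low dimensions, while the known rigorous lower bounds for $D=2k$ tend to zero as $D$ grows. We prove the conjecture in the limit of high dimension and identify each of its two terms: $h(p_c(D,k))=k/D+o(1)$, uniformly in $k$. When $k/D\to\alpha\in(0,1)$, we show that below the limiting threshold minimum-weight decoding already succeeds, with failure probability exponentially small in the distance. Above it, no decoder does appreciably better than a blind guess, despite the degeneracy of the code.
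\end{abstract}

\tableofcontents

\section{Introduction}

The toric code is a quantum error-correcting code whose qubits are the cells of a fixed dimension $k$ in a periodic cubic lattice of dimension $D$. It was introduced by Kitaev \cite{Kit} for $(D,k)=(2,1)$ and analyzed, together with its four-dimensional version, by Dennis, Kitaev, Landahl and Preskill \cite{DKLP}. An error is a random set of cells, each included with probability $p$. The decoder sees only the boundary of this set and has to recover the set up to homology. The largest $p$ for which this is possible on a large torus is the threshold $p_c(D,k)$. In statistical physics it is the transition point on the Nishimori line of the random-bond Ising model when $D=2$, and of the random versions of Wegner's gauge theories \cite{Weg} in general \cite{DKLP,WHP}.

Let $h(p)=-p\log_2p-(1-p)\log_2(1-p)$. By combining duality with the replica method, Nishimori and Nemoto \cite{NN} predicted that $h(p_c(2,1))=1/2$, that is, $p_c=0.110028\ldots$. Takeda and Nishimori \cite{TN} predicted the same value for $(D,k)=(4,2)$. Takeda, Sasamoto and Nishimori \cite{TSN} then formulated a conjecture for all dual pairs of these models, which on cubic lattices reads
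\begin{align}\label{conj}
h(p_c(D,k))+h(p_c(D,D-k))=1.
\end{align}
The two thresholds here are those of one quantum code against phase flips and bit flips. Thus \eqref{conj} says that the toric code has the same threshold as a random stabilizer code of vanishing rate, known as the hashing bound \cite{BDSW}.

Simulations support \eqref{conj} as an approximation. They give $p_c(2,1)\approx0.1092$ \cite{HPPV} and $p_c(4,2)\approx0.11$ \cite{AIMT}, and the value $0.992$ for the left-hand side when $D=3$ \cite{TSN}. The same near-coincidence occurs for many other codes \cite{KP}, and the recent explanation in \cite{ELW} again rests on replicas. Much less has been proved. Lower bounds come from Peierls arguments \cite{DKLP,DKP}. The bound of Dumer, Kovalev and Pryadko \cite{DKP} guarantees decoding when $2(2D-2k+1)\sqrt{p(1-p)}<1$, so for $D=2k$ it is of order $D^{-2}$. In the other direction, no-cloning gives $p_c(2k,k)\leq 0.1465$. The hashing bound is not an a priori upper bound, because the code is degenerate: errors that differ by a boundary need not be told apart (see the discussion in \cite{MT}). Some degenerate codes do exceed it \cite{DSS,SS}. High-dimensional toric codes have also been studied in thermal equilibrium, by simulation and mean-field theory \cite{HWM}.

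To our knowledge, neither inequality in \eqref{conj} has been established, even asymptotically, when $k$ is proportional to $D$. In this paper we prove both in the limit $D\to\infty$. The side length of the torus is sent to infinity first, so the result concerns the true thresholds of the finite-dimensional models.

\subsection{Model Setup and Main Results}\label{sec:setup}

Let $1\leq k\leq D-1$ and $L\geq3$. A $k$-cell of the torus $(\mathbb Z/L\mathbb Z)^D$ is a pair $(x,I)$ of a vertex $x$ and a set $I\subset[D]$ of $k$ directions. Its $2k$ faces are $(x,I\setminus\{i\})$ and $(x+\hat\imath,I\setminus\{i\})$ for $i\in I$, where $\hat\imath$ is the $i$-th unit vector. The number of $k$-cells is $n=\binom DkL^D$. We identify sets of cells with vectors over $\F$, call $|c|$ the weight of $c$, and write $c_W=c\cap W$. Let $\partial$ be the boundary map, and let $B\subset Z\subset\F^n$ be the spaces of boundaries and cycles. The elements of $B^\perp$ are the cocycles. Cycles outside $B$ and cocycles outside $Z^\perp$ are called nontrivial.

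We use the following standard facts. We have $\dim Z/B=\binom Dk$ and $\dim B=(L^D-1)\binom{D-1}k$. The flat cocycles $\{(x,I):x_i=0\text{ for all }i\in I\}$, one for each $I$, form a basis of $B^\perp/Z^\perp$. Passing to the dual lattice turns cocycles into $(D-k)$-dimensional cycles. Nontrivial cycles have weight at least $L^k$, and nontrivial cocycles have weight at least $L^{D-k}$.

The error $z\in\F^n$ has independent Bernoulli$(p)$ coordinates, with $p\leq1/2$. A decoder computes a vector $\hat z$ from the syndrome $\partial z$, and it succeeds if $z+\hat z\in B$. Let $P_\ML$ be the least failure probability of a decoder, which is attained by maximum likelihood. Let $P_\MW$ be the probability that some vector $\hat z$ of minimum weight subject to $\partial\hat z=\partial z$ fails. Define
\begin{align*}
p_c(D,k)&=\sup\{p\in[0,1/2]:\textstyle\lim_{L\to\infty}P_\ML=0\},\\
p_\MW(D,k)&=\sup\{p\in[0,1/2]:\textstyle\lim_{L\to\infty}P_\MW=0\}.
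\end{align*}
Clearly $P_\ML\leq P_\MW$ and $p_\MW\leq p_c$.

\subsubsection{Limiting Threshold and the Duality Relation}

Our main result locates the threshold.

\begin{theorem}\label{thm:main}
We have
\[
\lim_{D\to\infty}\ \max_{1\leq k\leq D-1}\Bigl|h(p_c(D,k))-\frac kD\Bigr|=0.
\]
If $k/D\to\alpha\in(0,1)$, then also $h(p_\MW(D,k))\to\alpha$.
\end{theorem}

\begin{corollary}
As $D\to\infty$, $h(p_c(D,k))+h(p_c(D,D-k))\to1$ uniformly in $k$. In the self-dual case,
\[
\lim_{k\to\infty}p_c(2k,k)=\lim_{k\to\infty}p_\MW(2k,k)=h^{-1}(1/2)=0.110028\ldots.
\]
\end{corollary}

\begin{remark}\rm
In two dimensions, simulations give $p_\MW\approx0.1031$ \cite{WHP}, visibly below $p_c$. By Theorem \ref{thm:main} this gap closes in high dimensions. We make no claim that \eqref{conj} holds for any fixed $D$, and the numerical values above indicate that it does not.
\end{remark}

\subsubsection{The Two Phases}

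Theorem \ref{thm:main} follows from two finite-volume estimates. In both, $k=k(D)$ satisfies $k/D\to\alpha\in(0,1)$, and $p\in(0,1/2)$ is fixed. Write $\chi_b(z)=(-1)^{|b\cap z|}$.

\begin{theorem}\label{thm:below}
Assume $h(p)<\alpha$. There is $\kappa_0=\kappa_0(\alpha,p)>0$ such that for all large $D$ and all $L\geq D^2$,
\[
P_\MW\leq\exp(-\kappa_0L^k).
\]
\end{theorem}

\begin{theorem}\label{thm:above}
Assume $h(p)>\alpha$. For all large $D$, all $L\geq D^2$ and every nontrivial cocycle $b_0$,
\begin{align}\label{eq:above}
\e\bigl|\e[\chi_{b_0}(z)\mid\partial z]\bigr|\leq\exp(-L^{D-k}/D^5).
\end{align}
Consequently, $1-P_\ML\leq2^{-\binom Dk}+\exp(-L^{D-k}/D^5)$.
\end{theorem}

\begin{remark}\rm
Let $e^{-2J}=p/(1-p)$. The probability of the class $z+B$ is proportional to $\sum_y\exp\bigl(J\sum_\sigma(-1)^{z_\sigma+(\partial y)_\sigma}\bigr)$, where $y$ runs over sets of $(k+1)$-cells. This is the partition function of the random gauge theory of \cite{TN,TSN} on the Nishimori line, and adding a nontrivial cycle to $z$ twists its boundary conditions. With high probability, the free energy cost of a twist is therefore of order $L^k$ under Theorem \ref{thm:below}, and it tends to zero as $L\to\infty$ under Theorem \ref{thm:above}.
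\end{remark}

\subsection{Open Problems}

\begin{enumerate}
\item What are the order and the sign of $h(p_c(2k,k))-1/2$? Our proof gives an extremely slow rate of convergence.
\item Can the limiting threshold be reached in polynomial time? The decoder in Theorem \ref{thm:below} is not known to be efficient.
\item Under depolarizing noise, bit flips and phase flips are correlated. Does the threshold for $D=2k$ converge to the corresponding hashing bound $0.1893$?
\end{enumerate}

\subsection{Structure of the Paper}

In Section \ref{sec:entropy} we show that the cycles of a simplex, which model the torus at one vertex, have the syndrome entropy of a random code. The outline follows the work on Reed--Muller codes. The use of an area theorem is as in \cite{KKM}, influences are bounded by comparing nested codes as in Reeves and Pfister \cite{RP}, and weak estimates are combined as in Abbe and Sandon \cite{AS}. The recursion is of the kind used in polarization \cite{Ari}. For our codes, nesting alone bounds the total influence only by a constant. We make it small by optimizing over the law of the transmitted codeword.

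An entropy estimate does not detect homology, since a nontrivial cycle may occupy a vanishing fraction of the torus. Section \ref{sec:local} converts it into exponential bounds inside an arbitrary fixed set of cells. Section \ref{sec:containers} shows that only a few such sets are needed. This is a container theorem in the sense of \cite{KW,BMS,ST}. Its proof uses the pinning argument of \cite{Mon,RT} and a variant of the halving algorithm \cite{Lit}. The main results are proved in Section \ref{sec:proofs}.

Entropies $H$ are in nats. We set $\varphi(x)=x\ln(e/x)$ for $0\leq x\leq1$ and $\varphi(x)=1$ for $x>1$. This function is concave, nondecreasing and subadditive. A bit that equals one with probability at most $x$ has entropy at most $\varphi(x)$, and
\begin{align}\label{tangent}
\varphi(x)\leq\lambda+x\ln(1/\lambda),\qquad 0<\lambda\leq1.
\end{align}

\section{Entropy of the Syndrome}\label{sec:entropy}

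In this section only, vectors are indexed by the $k$-subsets of $[D]$, where $0\leq k\leq D$, and $n=\binom Dk$. The boundary map is $(\partial z)_J=\sum_{i\notin J}z_{J\cup\{i\}}$. It has rank $nk/D$, and its kernel is denoted by $\mathcal Z_{D,k}$. For $z$ with independent Bernoulli$(p)$ coordinates, put $S_{D,k}(p)=H(\partial z)/n$.

\begin{theorem}\label{thm:simplex}
For fixed $p\in(0,1/2)$, uniformly in $k$ as $D\to\infty$,
\[
S_{D,k}(p)=\min(h(p),k/D)\ln2+o(1).
\]
\end{theorem}

Fix a direction $j$. Write $z=(z',z'')$, where $z'$ is indexed by the sets that contain $j$ and $z''$ by the others. We regard these as vectors on the $(k-1)$-subsets and the $k$-subsets of $[D]\setminus\{j\}$. Then
\begin{align}\label{split}
\partial z=(\partial z',\ \partial z''+z').
\end{align}
Conditioning the second component on $z'$ gives $H(\partial z)\geq H(\partial z')+H(\partial z'')$. Hence, for $D\geq2$,
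\begin{align}\label{Smono}
S_{D,k}\geq\frac kDS_{D-1,k-1}+\Bigl(1-\frac kD\Bigr)S_{D-1,k}.
\end{align}
Here and below, terms with coefficient zero are omitted.

\subsection{A Variational Problem}

Fix $K\geq1$. For a random element $X$ of $\mathcal Z_{D,k}$ independent of $z$, let $Y=X+z$ and
\[
\Phi(X)=\sum_I\e\Var(z_I\mid Y)-KH(z\mid Y),\qquad\Psi_{D,k}=\frac1n\min_X\Phi(X).
\]
The minimum is over all laws of $X$. By compactness it is attained and is continuous in $p$, and $-K\leq\Psi_{D,k}\leq1$. Suppose that $(X,\Lambda)$ is independent of $z$ and that we condition on $(Y,\Lambda)$ in place of $Y$. The resulting quantity is an average of values of $\Phi$, so it is still at least $n\Psi_{D,k}$. Define
\[
\Gamma_{D,k}=\Psi_{D,k}-\frac kD\Psi_{D-1,k-1}-\Bigl(1-\frac kD\Bigr)\Psi_{D-1,k}.
\]

\begin{lemma}\label{lem:influence}
Let $D\geq2$, let $X$ be a minimizer, and let $m_I=\e[z_I\mid Y]$. Then
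\[
\frac1n\sum_I\e\Var(m_I\mid X,z_I)\leq D\Gamma_{D,k}.
\]
In particular, $\Gamma_{D,k}\geq0$.
\end{lemma}

\begin{proof}
Split all vectors along $j$. Knowing $(Y,z')$ is the same as knowing $(Y'',X',z')$, and $z'$ is independent of $(z'',X)$. Thus for $I\not\ni j$,
\[
m_I^j:=\e[z_I\mid Y,z']=\e[z_I\mid Y'',X'].
\]
The chain rule for entropy and the orthogonality of conditional expectations give
\begin{align*}
\Phi(X)&=\Bigl[\sum_{I\ni j}\e\Var(z_I\mid Y',Y'')-KH(z'\mid Y',Y'')\Bigr]\\
&\quad+\Bigl[\sum_{I\not\ni j}\e\Var(z_I\mid Y'',X')-KH(z''\mid Y'',X')\Bigr]+\sum_{I\not\ni j}\e(m_I-m_I^j)^2.
\end{align*}
By \eqref{split}, $X'\in\mathcal Z_{D-1,k-1}$. As $(X',Y'')$ is independent of $z'$, the first bracket is at least $\binom{D-1}{k-1}\Psi_{D-1,k-1}$. Given $X'$, the vector $X''$ lies in a known coset of $\mathcal Z_{D-1,k}$. Subtracting a representative of this coset shows that the second bracket is at least $\binom{D-1}k\Psi_{D-1,k}$. Therefore
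\begin{align}\label{onej}
\sum_{I\not\ni j}\e(m_I-m_I^j)^2\leq n\Gamma_{D,k}\qquad\text{for every }j.
\end{align}

Now fix $I$ and the value of $X$, and view $m_I$ as a function of $z$. Its Hoeffding decomposition has one orthogonal term for each family of $k$-sets. The mean of $\Var(m_I\mid z_I)$ is the total squared norm of the terms whose family has a member other than $I$. Such a member contains some $j\notin I$. For a fixed $j$, the terms whose family has a member containing $j$ have total squared norm equal to the squared distance from $m_I$ to the functions of $z''$. Since $m_I^j$ is such a function,
\[
\e\Var(m_I\mid X,z_I)\leq\sum_{j\notin I}\e(m_I-m_I^j)^2.
\]
Sum over $I$ and apply \eqref{onej}.
\end{proof}

\subsection{An All-or-Nothing Property}

Let $\beta_{D,k}(p)=\Var(\e[z_I\mid\partial z])$, which does not depend on $I$. When $D\Gamma_{D,k}$ is small, the syndrome either says almost nothing about any single bit or determines almost all of them.

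\begin{lemma}\label{lem:dichotomy}
For every $\varepsilon>0$ there is an integer $r$ with the following property, for $K=r^2$ and all $D\geq2$, $k$ and $p\in(0,1/2]$. If $H(z\mid\partial z)\geq\varepsilon n$, then
\[
\sqrt{\beta_{D,k}}\leq\varepsilon+rD\Gamma_{D,k}.
\]
\end{lemma}

\begin{proof}
Suppose that the conclusion fails. Then $\beta_{D,k}\geq\varepsilon^2$ and $D\Gamma_{D,k}\leq1/r$. Let $X_1,\ldots,X_r$ be independent copies of a minimizer $X$, and put $Y_a=X_a+z$, with the same $z$ for all $a$. Each $Y_a$ determines $\partial z$.

First, these observations add little information. For a uniform codeword, the conditional entropy in $\Phi$ equals $H(z\mid\partial z)$. Comparing $X$ with this choice gives $H(z\mid\partial z)-H(z\mid Y)\leq n/K$. The $Y_a$ are independent given $z$, so
\begin{align}\label{little}
H(z\mid\partial z)-H(z\mid Y_1,\ldots,Y_r)\leq rI(z;Y\mid\partial z)\leq n/r.
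\end{align}

Second, they nearly determine $z$. Let $\nu_I(\zeta)=\e[m_I\mid z_I=\zeta]$. Then
\[
\nu_I(1)-\nu_I(0)=\frac{\operatorname{Cov}(m_I,z_I)}{p(1-p)}=\frac{\Var(m_I)}{p(1-p)}\geq4\beta_{D,k}\geq4\varepsilon^2.
\]
Let $\bar m_I$ be the average of $m_I(Y_a)$ over $a$. Given $z_I$, the variables $\e[m_I(Y_a)\mid X_a,z_I]$ are independent, lie in $[0,1]$ and have mean $\nu_I(z_I)$. Hence
\[
\e\bigl(\bar m_I-\nu_I(z_I)\bigr)^2\leq2\,\e\Var(m_I\mid X,z_I)+\frac1{2r}.
\]
By Lemma \ref{lem:influence}, the average of the right-hand side over $I$ is at most $3/r$. Estimate $z_I$ by the value $\zeta$ for which $\nu_I(\zeta)$ is closest to $\bar m_I$. By Chebyshev's inequality, the average error probability is at most $1/(r\varepsilon^4)$. Together with \eqref{little}, this gives $H(z\mid\partial z)/n\leq1/r+\varphi(1/(r\varepsilon^4))$, which is less than $\varepsilon$ for large $r$.
\end{proof}

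\subsection{Proof of Theorem \ref{thm:simplex}}

The upper bound follows from $H(\partial z)\leq H(z)$ and the rank of $\partial$. For the lower bound, fix $p_0\in(0,1/2)$ and $\varepsilon>0$, and take $r$ and $K$ from Lemma \ref{lem:dichotomy}. Below, $C$ depends only on $p_0$.

Let $p\in[p_0,1/2]$. Let $P$ be the law of $\partial z$, and let $P_0,P_1$ be its laws given $z_I=0,1$. If $s_I$ is the boundary of the single set $I$, then $P_1(s)=P_0(s+s_I)$. The derivative of $H(\partial z)$ in the parameter of $z_I$ is
\[
-\sum_s(P_1-P_0)(s)\ln P(s)=-\frac12\sum_s(P_1-P_0)(s)\ln\frac{P(s)}{P(s+s_I)}.
\]
The last logarithm is at most $\ln((1-p)/p)$ in absolute value. Moreover, $p(1-p)\|P_1-P_0\|_1=\e|\e[z_I\mid\partial z]-p|$. Thus $S_{d,l}'(p)\leq C\sqrt{\beta_{d,l}(p)}$ for all $d$ and $l$. We claim that for $d\geq2$,
\begin{align}\label{area}
S_{d,l}(p_0)\geq\min(h(p_0),l/d)\ln2-C\varepsilon-Crd\int_{p_0}^{1/2}\Gamma_{d,l}(p)\,dp.
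\end{align}
If $H(z\mid\partial z)<\varepsilon\binom dl$ at $p_0$, this follows from $H(\partial z)=H(z)-H(z\mid\partial z)$. Otherwise, note that $H(z\mid\partial z)$ is the entropy of a uniform codeword $X$ given $X+z$, so it is nondecreasing in $p$. Lemma \ref{lem:dichotomy} then applies on all of $[p_0,1/2]$. Integrating the bound on $S'_{d,l}$ and using $S_{d,l}(1/2)=(l/d)\ln2$ proves \eqref{area}.

Let $k_D=k$. Given $k_d$, let $k_{d-1}=k_d-1$ with probability $k_d/d$, and let $k_{d-1}=k_d$ otherwise. Then $k_d$ is hypergeometric, so $\e|k_d/d-k/D|\leq d^{-1/2}$. For each $p$ we have the telescoping sum
\[
\sum_{d=2}^D\e\Gamma_{d,k_d}=\Psi_{D,k}-\e\Psi_{1,k_1}\leq K+1,
\]
whose terms are nonnegative. For large $D$ there is therefore some $d\in[\sqrt D,D]$ with
\[
d\int_{p_0}^{1/2}\e\Gamma_{d,k_d}(p)\,dp\leq\frac{3(K+1)}{\ln D}.
\]
By \eqref{Smono} and \eqref{area},
\[
S_{D,k}(p_0)\geq\e S_{d,k_d}(p_0)\geq\min(h(p_0),k/D)\ln2-C\varepsilon-D^{-1/4}-\frac{3Cr(K+1)}{\ln D}.
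\]
Let $D\to\infty$ and then $\varepsilon\to0$.\qed

\section{Estimates in a Fixed Set of Cells}\label{sec:local}

We return to the torus. From now on $k/D\to\alpha\in(0,1)$, $D$ is large and $L\geq D^2$. Constants $C$ and $\kappa$ depend only on $\alpha$ and $p$. The symbol $o(1)$ refers to $D\to\infty$, uniformly in $L$ and in all sets and weights involved.

\subsection{Some Preliminary Estimates}

\begin{lemma}\label{lem:torus}
Let $W$ be a set of $k$-cells, and let $X$ be uniform on $B$ and independent of $z$.
\begin{itemize}
\item[$(i)$] If $h(p)<\alpha$, then $H(z_W\mid\partial(z_W))\leq o(1)|W|$.
\item[$(ii)$] If $h(p)>\alpha$, then $H((z+X)_W)\geq(\ln2-o(1))|W|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_x=(z_{(x,I)})_I$. The part of $\partial z$ based at $x$ is the simplex boundary of $z_x$ plus a function of the vectors $z_{x-\hat\imath}$. List the vertices of $\{1,\ldots,L-1\}^D$ by increasing sum of coordinates. The parts of $\partial z$ based at earlier vertices do not involve $z_x$. By the chain rule and Theorem \ref{thm:simplex},
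\[
H(\partial z)\geq(L-1)^D\binom DkS_{D,k}(p)=\bigl(\min(h(p),\alpha)\ln2-o(1)\bigr)n.
\]
Also $H(z+X)\geq H(\partial z)+\dim B\cdot\ln2$, where $\dim B=(1-\alpha+o(1))n$. This proves both assertions when $W$ consists of all cells.

Shearer's inequality \cite{CGFS} states that if a random set $V$ contains each coordinate with probability $\theta$, then the mean entropy of the restriction of a random vector to $V$ is at least $\theta$ times its full entropy. The symmetries of the torus act transitively on the $k$-cells and preserve our laws. Taking random images of $W^c$ and of $W$, we get
\[
H(z_{W^c}\mid\partial z)\geq\Bigl(1-\frac{|W|}n\Bigr)H(z\mid\partial z),\qquad H((z+X)_W)\geq\frac{|W|}nH(z+X).
\]
The lemma follows because $H(z_W\mid\partial(z_W))=H(z\mid\partial z)-H(z_{W^c}\mid\partial z)$.
\end{proof}

\subsection{Exponential Bounds}

In the next two propositions, it is essential that the rate $\kappa$ does not depend on the ratio $|W|/w$. We obtain this by changing the noise level slightly. Write $\e_q$ for expectation at noise level $q$. Call a cycle $c$ \emph{bad} if $|c\cap z|\geq|c|/2$.

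\begin{proposition}\label{prop:primal}
Assume $h(p)<\alpha$. There is $\kappa>0$ such that for all $W$ and $w>0$,
\[
\p(\text{there is a bad cycle }c\subset W\text{ with }|c|\geq w)\leq\exp(-\kappa w+o(1)|W|).
\]
\end{proposition}

\begin{proof}
Choose $p<p_1<p_2<1/2$ with $h(p_2)<\alpha$, and set $\delta=(p_2-p_1)/(1-p_1)$. With all maxima taken over cycles $c\subset W$, define
\[
\psi(z)=\max_c\bigl((1-\delta)|c\cap z|-(1/2-\delta)|c|\bigr).
\]
On the event in question, $\psi\geq\delta w/2$.

Noise of level $p_2$ arises from noise of level $p_1$ by adding each cell with probability $\delta$. By Jensen's inequality, $\e_{p_1}\psi\leq\e_{p_2}\max_c(|c\cap z|-|c|/2)$. At level $p_2$, the vector $z_W+c$ has the same boundary as $z_W$ and is $((1-p_2)/p_2)^{2|c\cap z|-|c|}$ times as likely. So the conditional probability of $z_W$ given its boundary is at most the reciprocal of this factor. Hence $\e_{p_1}\psi$ is at most $C$ times the entropy $H(z_W\mid\partial(z_W))$ at level $p_2$, which is $o(1)|W|$ by Lemma \ref{lem:torus}.

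Choose $s>0$ with $p(e^s-1)\leq sp_1$. Then $1-p+pe^{s\Delta}\leq e^{sp_1\Delta}$ for $\Delta\in[0,1]$. Changing one coordinate from $0$ to $1$ increases $\psi$ by an amount in $[0,1]$, and averaging over some coordinates preserves this property. Integrating one coordinate at a time therefore gives $\e_pe^{s\psi}\leq\exp(s\e_{p_1}\psi)$. Markov's inequality finishes the proof, with $\kappa=s\delta/2$.
\end{proof}

The \emph{spectrum} of a function $g=\sum_b\hat g(b)\chi_b$ is the set of $b$ with $\hat g(b)\neq0$.

\begin{proposition}\label{prop:dual}
Assume $h(p)>\alpha$. There is $\kappa>0$ with the following property. If the spectrum of $g:\F^W\to[-1,1]$ consists of cocycles $b\subset W$ with $|b|\geq w$, then
\[
|\e_pg(z_W)|\leq\exp(-\kappa w+o(1)|W|).
\]
\end{proposition}

\begin{proof}
Choose $p_2<p_1<p$ with $h(p_2)>\alpha$. Let $\langle\cdot\rangle$ be the uniform average on $\F^W$, with its associated norms. At noise level $q$, the vector $(z+X)_W$ of Lemma \ref{lem:torus} has density
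\[
f_q=\sum_{b\in B^\perp,\ b\subset W}(1-2q)^{|b|}\chi_b.
\]
That lemma says that $\langle f_{p_2}\ln f_{p_2}\rangle\leq o(1)|W|$. We first turn this into a bound on a norm, by differentiating along a curve as in Gross's proof of hypercontractivity \cite{Gro}.

Let $q\in[p_2,p_1]$, $s\in(0,1]$ and $f=f_q$. Since $f$ is invariant under adding $X_W$,
\[
G(q,s):=\langle f^{1+s}\rangle=\e_qf(z_W)^s.
\]
Let $f^{(\sigma)}$ be $f$ with coordinate $\sigma$ flipped, and let $\ell_\sigma=\ln(f^{(\sigma)}/f)$. Then $|\ell_\sigma|\leq\ln((1-q)/q)\leq C$. From $\partial_qf=(1-2q)^{-1}\sum_\sigma(f^{(\sigma)}-f)$ we get
\[
-\partial_qG=\frac{1+s}{2(1-2q)}\sum_\sigma\bigl\langle(f^s-(f^{(\sigma)})^s)(f-f^{(\sigma)})\bigr\rangle\geq\frac sC\sum_\sigma\e_qf^s\ell_\sigma^2.
\]
Write $\Ent(u)=\e u\ln u-\e u\ln\e u$. For a product measure, $\Ent$ is at most the sum of its mean one-coordinate versions \cite[Theorem 4.10]{BLM}. Applying $\Ent(u)\leq\Var(u)/\e u$ in each coordinate gives
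\[
s^2G\,\partial_s(s^{-1}\ln G)=\Ent_q(f^s)\leq Cs^2\sum_\sigma\e_qf^s\ell_\sigma^2.
\]
Thus, for a large constant $M\geq1$, the function $s^{-1}\ln G(p_2+Ms,s)$ is nonincreasing on $(0,(p_1-p_2)/M]$. Its limit at zero is $\langle f_{p_2}\ln f_{p_2}\rangle$. For $s=(p_1-p_2)/M$ we conclude that $\|f_{p_1}\|_{1+s}\leq\exp(o(1)|W|)$.

Let $\rho=(1-2p)/(1-2p_1)<1$ and $T_\rho g=\sum_b\rho^{|b|}\hat g(b)\chi_b$. Then $\|T_\rho g\|_\infty\leq1$ and $\|T_\rho g\|_2\leq\rho^w$. As the spectrum of $g$ consists of cocycles, $\e_pg=\langle f_{p_1}T_\rho g\rangle$. By H\"older's inequality,
\[
|\e_pg|\leq\|f_{p_1}\|_{1+s}\|T_\rho g\|_2^{2s/(1+s)}\leq\exp(o(1)|W|)\,\rho^{sw}.\qedhere
\]
\end{proof}

\section{Containers for Cycles}\label{sec:containers}

A decision tree reads coordinates of an unknown vector one at a time. We identify a leaf with the set of vectors that reach it. This set is a \emph{subcube}, meaning that it is defined by fixing some coordinates.

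\begin{theorem}\label{thm:containers}
For every $\varepsilon>0$ there is $A=A(\varepsilon,\alpha)$ such that the following holds for large $D$. Let $w\geq k$, and let $\Omega$ be a nonempty set of at most $D^5w$ $k$-cells. Call a cycle light if it lies in $\Omega$ and has weight at most $w$.
\begin{itemize}
\item[$(i)$] There is a family of at most $e^{\varepsilon w}$ subsets of $\Omega$, each of size at most $Aw$, such that every light cycle lies in one of them.
\item[$(ii)$] There is a decision tree on $\F^\Omega$ with at most $e^{\varepsilon w}$ leaves, each of which accepts or rejects. A rejecting leaf contains no light cycle. For each accepting leaf there is a set $W\subset\Omega$ with $|W|\leq Aw$ such that every member of the leaf is a subset of $W$.
\end{itemize}
\end{theorem}

\subsection{Entropy of the Unlikely Cells}

Let $c$ be a random light cycle with any law. Put
\[
q_\sigma=\p(\sigma\in c),\qquad W_t=\{\sigma:q_\sigma>2^{-t}\},\qquad\mathcal I=\sum_{\sigma\neq\sigma'}I(c_\sigma;c_{\sigma'}).
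\]
Note that $\sum_\sigma q_\sigma\leq w$. The part of $c$ outside $W_t$ is sparse, so it can be read off from a few of its parity checks. The next lemma makes this precise.

\begin{lemma}\label{lem:thin}
For every integer $t\geq2$,
\[
H(c\setminus W_t)\leq C\Bigl((t\ln t)2^{-t}|W_t|+\frac wt+\frac wD+\frac{\ln D}D\,\mathcal I\Bigr).
\]
\end{lemma}

\begin{proof}
Write $W=W_t$ and $u=c\setminus W$. Arrange the directions in a uniformly random order, independent of $c$. We bound $H(u)$ for each fixed order and then average.

\smallskip\noindent{\bf Step 1: Leading faces.} The \emph{level} of a $k$-cell or a $(k-1)$-cell is the sum of the positions of its last $k-2$ directions. Call a face of a $k$-cell $\sigma$ \emph{leading} if it is obtained by removing one of the first two directions of $\sigma$. The four leading faces have the same level as $\sigma$, and all other faces have smaller level. Let $\partial_0$ be the linear map that sends a cell to the sum of its leading faces.

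Let $m(\sigma)$ be the position of the third direction of $\sigma$. The cells with a given leading face $\tau$ have a common value of $m$, denoted by $m(\tau)$. They are obtained by extending $\tau$ in a direction of position less than $m(\tau)$, so there are at most $2m(\tau)$ of them. Let $U(\sigma)$ be the set of cells that have a leading face in common with $\sigma$, including $\sigma$. Then $|U(\sigma)|\leq8m(\sigma)$. Viewed as products of $D$ vertices and edges, all cells of $U(\sigma)$ agree in the factors of position at least $m(\sigma)$. Since $k/D\to\alpha$, the hypergeometric tail bound gives
\begin{align}\label{mtail}
\p(m(\sigma)>j)\leq Ce^{-j/C}.
\end{align}

Let $\hat u_\sigma=1$ if $\partial_0u$ equals one on all four leading faces of $\sigma$, and let $\hat u_\sigma=0$ otherwise. Two distinct cells share at most one face. Hence $\hat u_\sigma=u_\sigma$ whenever $|u\cap U(\sigma)|\leq1$.

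\smallskip\noindent{\bf Step 2: An encoding of $u$.} Since $c$ is a cycle, $\partial u$ lies in the space $V=\partial(\F^W)$, of dimension at most $|W|$. List the $(k-1)$-cells by decreasing level. Let $\mathcal P$ be the set of those $\tau$ whose coordinate, as a linear form on $V$, is not a combination of earlier coordinates. Then $|\mathcal P|\leq|W|$.

We claim that $u$ is determined by $u+\hat u$ and the bits $(\partial_0u)_\tau$, $\tau\in\mathcal P$. Suppose that $u$ and $\partial u$ are known above some level. Then $(\partial u+\partial_0u)_\tau$ is known for each $\tau$ at that level. Go through these $\tau$ in order. If $\tau\in\mathcal P$, then $(\partial_0u)_\tau$ is given. If not, $(\partial u)_\tau$ is determined by the earlier coordinates. In either case both bits become known. They determine $\hat u$, and hence $u$, at this level. This proves the claim, and so
\begin{align}\label{encode}
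H(u)\leq\sum_{\tau\in\mathcal P}H((\partial_0u)_\tau)+\sum_\sigma H(u_\sigma+\hat u_\sigma).
\end{align}

\smallskip\noindent{\bf Step 3: The first sum.} Let $s_\tau$ be the sum of $q_\sigma$ over the cells $\sigma\notin W$ with leading face $\tau$. By \eqref{tangent}, $H((\partial_0u)_\tau)\leq2^{-t}+ts_\tau$. For any $m_0$, separating the faces with $m(\tau)\leq m_0$ gives
\[
\sum_{\tau\in\mathcal P}s_\tau\leq2m_02^{-t}|W|+4\sum_\sigma q_\sigma\mathbf 1\{m(\sigma)>m_0\}.
\]
Take $m_0$ to be a large constant times $\ln t$, so that the probability in \eqref{mtail} is at most $t^{-2}$. The mean of the first sum in \eqref{encode} is then at most $C(t\ln t)2^{-t}|W|+Cw/t$.

\smallskip\noindent{\bf Step 4: The second sum.} For distinct cells $\sigma',\sigma''$, let $I_{\sigma'\sigma''}=I(c_{\sigma'};c_{\sigma''})$. The variational formula for relative entropy, applied to an indicator, gives
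\[
\p(\sigma',\sigma''\in c)\leq I_{\sigma'\sigma''}+(e-1)q_{\sigma'}q_{\sigma''}\leq I_{\sigma'\sigma''}+q_{\sigma'}^2+q_{\sigma''}^2.
\]
For $q\leq2^{-t}$ we have $\varphi(q^2)\leq Cq/t$. By Step 1, subadditivity and \eqref{tangent} with $\lambda=D^{-6}$, the second sum in \eqref{encode} is at most
\[
\sum_\sigma\ \sum_{\substack{\sigma',\sigma''\in U(\sigma)\cap\Omega\setminus W\\ \sigma'\neq\sigma''}}\Bigl(\frac{Cq_{\sigma'}}t+D^{-6}+6I_{\sigma'\sigma''}\ln D\Bigr).
\]
A given $\sigma'$ occurs with at most $64m(\sigma')^2$ pairs $(\sigma,\sigma'')$. By \eqref{mtail}, the first two terms contribute at most $Cw/t+Cw/D$ on average.

For the last term, fix $\sigma'\neq\sigma''$ and a direction $i$ in which their factors differ. This pair occurs for at most $8m(\sigma')$ cells $\sigma$, and only if the position of $i$ is less than $m(\sigma')$. Condition on the set of positions of the directions of $\sigma'$. The position of $i$ is then uniform on this set or on its complement, so the last event has probability at most $m(\sigma')/\min(k,D-k)$. The mean number of occurrences is thus at most $C/D$, and the last term contributes at most $C\mathcal I\ln D/D$.
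\end{proof}

\subsection{Proof of Theorem \ref{thm:containers}}

We have $\sum_t2^{-t}|W_t|\leq2\sum_\sigma q_\sigma\leq2w$, while $\sum_t1/(t\ln t)$ diverges. Choose $t_1$ large and then $t_2$ much larger, in terms of $\varepsilon$ and $\alpha$. By Lemma \ref{lem:thin}, for large $D$ every random light cycle admits some $t\in[t_1,t_2]$ with
\begin{align}\label{goodt}
H(c\setminus W_t)\leq\frac{\varepsilon w}4+\frac{C\ln D}D\,\mathcal I.
\end{align}
The most likely value $u_0$ of $c\setminus W_t$ has probability at least $\exp(-H(c\setminus W_t))$. With at least this probability, $c$ lies in the fixed set $W_t\cup u_0$, whose size is at most $Aw$ for $A=2^{t_2}+1$.

We remove the term $\mathcal I$ by pinning. By \eqref{tangent} with $\lambda=D^{-5}$, $T:=\sum_\sigma H(c_\sigma)\leq6w\ln D$. Let $J=\lceil|\Omega|/\sqrt D\rceil$. Take $\sigma_1,\ldots,\sigma_J$ uniform in $\Omega$ and $j$ uniform in $\{0,\ldots,J-1\}$, all independent. Given these choices, let $\xi=(c_{\sigma_1},\ldots,c_{\sigma_j})$. Let $\pi(\xi)$ be the probability of this outcome, and let $\mathcal I(\xi)$ be the value of $\mathcal I$ for the conditional law of $c$. By the chain rule, for fixed $\sigma_1,\ldots,\sigma_J$,
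\[
\sum_{i<J}\sum_\sigma I(c_\sigma;c_{\sigma_{i+1}}\mid c_{\sigma_1},\ldots,c_{\sigma_i})\leq T.
\]
Averaging gives $\e\mathcal I(\xi)\leq|\Omega|T/J\leq T\sqrt D$. By subadditivity, $\e\ln(1/\pi(\xi))\leq(J-1)T/|\Omega|\leq T/\sqrt D$. Hence some choice of cells and some outcome satisfy
\[
\ln\frac1{\pi(\xi)}+\frac{C\ln D}D\,\mathcal I(\xi)\leq\frac{\varepsilon w}4.
\]
Apply \eqref{goodt} to the conditional law. It follows that every random light cycle lies, with probability at least $e^{-\varepsilon w/2}$, in some fixed subset of $\Omega$ of size at most $Aw$.

Use this repeatedly for the uniform law on the light cycles that are not yet covered. There are at most $2^{|\Omega|}$ light cycles, so the process stops after at most $|\Omega|e^{\varepsilon w/2}+1$ steps. Since $w\geq k$, we have $\ln(1+|\Omega|)=o(1)w$. This proves $(i)$.

For $(ii)$, take the family from $(i)$ with $\varepsilon/3$ in place of $\varepsilon$, and let $A_0$ be its constant. Let $M\geq2$. The tree keeps track of the set $F$ of coordinates that it has read and found equal to one. The \emph{candidates} are the members of the family that contain $F$. If there are none, it rejects. Otherwise, let $W$ be the set of cells that lie in at least a fraction $1/M$ of the candidates. Then $F\subset W$ and $|W|\leq MA_0w$. If all cells of $\Omega\setminus W$ have been read, the tree accepts. If not, it reads the first unread one and repeats.

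The leaves have the required properties with $A=MA_0$, and it remains to count them. A leaf is determined by its final set $F$. Each addition to $F$ divides the number of candidates by more than $M$. So, apart from possibly its last element, $F$ has at most $\varepsilon w/(3\ln M)$ elements and lies in a member of the family. If $M$ is large in terms of $A_0$ and $\varepsilon$, each member has at most $e^{\varepsilon w/3}$ subsets of such size. The number of leaves is at most $(1+|\Omega|)e^{2\varepsilon w/3}\leq e^{\varepsilon w}$.\qed

\section{Proofs of the Main Results}\label{sec:proofs}

Call two $k$-cells adjacent if they share a face, and use the resulting graph distance. Degrees are at most $2D^2$, so a ball of radius $2$ has at most $D^5$ cells. A set is \emph{$r$-connected} if it is connected by steps of length at most $r$, and $r$-components are defined accordingly. In a graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^t$ connected sets of size $t$. Hence, for $r\leq7$, a cell lies in at most $D^{15t}$ $r$-connected sets of size $t$.

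The connected components of a cycle $c$ are cycles, and each cell of $c$ has at least $2k$ neighbors in $c$. Therefore
\begin{align}\label{sparse}
|F|\leq\frac{|c|}{2k}\quad\text{if the cells of $F\subset c$ are at mutual distances greater than $2$.}
\end{align}
Fix an order of the cells. The \emph{net} $N(c)$ of a set $c$ is obtained by scanning $c$ in this order and keeping each cell that is at distance greater than $2$ from all cells kept before. Every cell of $c$ is within distance $2$ of $N(c)$.

\subsection{Proof of Theorem \ref{thm:below}}

Suppose that a minimum-weight vector $\hat z$ fails. Then some connected component $c$ of $z+\hat z$ is a nontrivial cycle, so $w=|c|\geq L^k$. As $|\hat z+c|\geq|\hat z|$, at least half of the cells of $c$ belong to $z$. Thus $c$ is bad.

The net $N(c)$ is $5$-connected, and it has at most $w/(2k)$ elements by \eqref{sparse}. Since $n\leq(2L)^D=\exp(o(1)L^k)$, there are $\exp(o(1)w)$ possible nets. For each of them, let $\Omega$ be the set of cells within distance $2$ of it. Then $c\subset\Omega$ and $|\Omega|\leq D^5w$. Take $\kappa$ from Proposition \ref{prop:primal}, apply Theorem \ref{thm:containers}$(i)$ with $\varepsilon=\kappa/4$, and use the proposition in each member of the family. Since $A$ does not depend on $D$, we obtain
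\[
P_\MW\leq\sum_{w\geq L^k}\exp\Bigl(o(1)w+\frac{\kappa w}4-\kappa w+o(1)Aw\Bigr)\leq\exp(-\kappa L^k/2)
\]
for large $D$.\qed

\subsection{Proof of Theorem \ref{thm:above}}

Put $k_*=D-k$. In this subsection, adjacency, distances and nets refer to the dual lattice. Thus \eqref{sparse} and Theorem \ref{thm:containers} apply to cocycles, with $k_*$ and $1-\alpha$ in place of $k$ and $\alpha$. Let
\[
g(z)=\chi_{b_0}(z)\operatorname{sign}\e[\chi_{b_0}(z)\mid\partial z].
\]
The left-hand side of \eqref{eq:above} is $\e g$. A function of $\partial z$ has spectrum in $Z^\perp$, so the spectrum of $g$ consists of nontrivial cocycles.

For a set $Q\subset\F^n$, let $g_Q=\sum_{b\in Q}\hat g(b)\chi_b$. Restricting the spectrum to $b_\sigma=0$ or to $b_\sigma=1$ replaces $g$ by $(g\pm g^{(\sigma)})/2$. Consequently,
\begin{align}\label{contraction}
\|g_Q\|_\infty\leq1\quad\text{for every subcube }Q.
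\end{align}
We will write $g$ as a signed sum of such functions, to each of which Proposition \ref{prop:dual} applies.

\smallskip\noindent{\bf Step 1: Roots.} Let $t_0=L^{k_*}/D^5$, and note that $t_0\geq L\geq\ln n$. For any set of cells $b$, let $R(b)$ be the union of the $5$-components of $N(b)$ of size at least $t_0$. A nontrivial cocycle $b$ has a connected component with at least $L^{k_*}$ cells. The points of $N(b)$ within distance $2$ of this component form a $5$-connected set of size at least $t_0$. So $R(b)\neq\emptyset$ on the spectrum of $g$, and inclusion--exclusion gives
\begin{align}\label{IE}
g=\sum_{S\neq\emptyset}(-1)^{|S|+1}g_{\{b:\,S\subset R(b)\}}.
\end{align}

\smallskip\noindent{\bf Step 2: Exploration.} Fix $S\neq\emptyset$ and run the following decision tree on $b$. Start with $F=\emptyset$. Read the first unread cell that is at distance greater than $2$ from $F$ and that either belongs to $S$ or is within distance $7$ of $F$. If it belongs to $b$, add it to $F$. Repeat until no such cell remains. Let $\Omega$ be the set of cells within distance $2$ of the final $F$, and let $c=b\cap\Omega$. Then find $N=N(c)$ by scanning $\Omega$, reading only cells at distance greater than $2$ from those already kept.

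For the given $S$, the pair $(F,N)$ determines all answers. It therefore determines the leaf, which we denote by $Q(S,F,N)$. By construction $S\cap b\subset\Omega$, and $c$ is at distance greater than $5$ from $b\setminus c$. Hence $N=N(b)\cap\Omega$, and the $5$-components of $N$ are $5$-components of $N(b)$. In particular, the leaf determines whether $S\subset R(b)$.

Call $(S,F,N)$ \emph{admissible} if $S\subset R(b)$ on its leaf and the leaf contains a cocycle. Its \emph{size} is $t=|F\cup N|$. By \eqref{IE},
\begin{align}\label{leaves}
|\e g|\leq\sum_{(S,F,N)\text{ admissible}}|\e g_{Q(S,F,N)}|.
\end{align}
For an admissible triple, $S\subset N$ and every $7$-component of $F\cup N$ meets $S$. Each of these components thus has at least $t_0$ elements. So $t\geq t_0$ and there are at most $t/t_0$ components. To specify the triple, choose the sizes of the components, one cell in each, the components themselves, and the subsets $S,F,N$ of their union. The number of admissible triples of size $t$ is therefore at most
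\begin{align}\label{count}
2^t\,n^{t/t_0}\,D^{15t}\,8^t\leq D^{16t}.
\end{align}

\smallskip\noindent{\bf Step 3: The contribution of one triple.} Fix an admissible triple of size $t$, so that $|\Omega|\leq D^5t$. If $b$ is a cocycle in its leaf, then $c=b\cap\Omega$ is a union of components of $b$, and hence a cocycle. Applying \eqref{sparse} to $F$ and to $N$ gives $|c|\geq k_*t$.

Take $\kappa$ from Proposition \ref{prop:dual}, and let $\varepsilon=\kappa/16$ and $w_i=2^ik_*t$. Run the trees of Theorem \ref{thm:containers}$(ii)$ on $c$ with $w=w_0,w_1,\ldots$, until one of them accepts. A cocycle is accepted at the latest when $w_i\geq|\Omega|$. This distributes the cocycles of $Q(S,F,N)$ among disjoint subcubes of it. At most $\exp(\varepsilon(w_0+\cdots+w_i))\leq\exp(2\varepsilon w_i)$ of these are accepted at stage $i$.

Let $Q$ be one of the subcubes accepted at stage $i$, with its set $W\subset\Omega$ of size at most $Aw_i$. For each cocycle $b\in Q$, the set $b\cap W=c$ is a cocycle of weight at least $w_i/2$. Indeed, for $i=0$ we have $|c|\geq w_0$, and for $i\geq1$ the previous tree rejected $c$. Fix the coordinates of $z$ outside $W$. By \eqref{contraction}, $g_Q$ is then a function of $z_W$ that satisfies the hypotheses of Proposition \ref{prop:dual} with $w=w_i/2$. For large $D$ it follows that
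\[
|\e g_{Q(S,F,N)}|\leq\sum_{i\geq0}\exp\Bigl(\frac{\kappa w_i}8-\frac{\kappa w_i}2+o(1)Aw_i\Bigr)\leq\exp(-\kappa k_*t/4).
\]

\smallskip\noindent{\bf Step 4: Conclusion.} Since $k_*$ is proportional to $D$, \eqref{leaves} and \eqref{count} give
\[
|\e g|\leq\sum_{t\geq t_0}D^{16t}\exp(-\kappa k_*t/4)\leq e^{-t_0}
\]
for large $D$. This is \eqref{eq:above}. Given $\partial z$, there are $2^{\binom Dk}$ possible classes $z+B$. By Fourier inversion, the conditional probability of each is at most $2^{-\binom Dk}\sum_b|\e[\chi_b(z)\mid\partial z]|$, where $b$ runs over representatives of $B^\perp/Z^\perp$. Taking expectations proves the bound on $1-P_\ML$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $k/D\to\alpha\in(0,1)$. Theorem \ref{thm:below} gives $\liminf h(p_\MW)\geq\alpha$. The quantity $P_\ML$ is nondecreasing in $p\in[0,1/2]$, because a decoder can add noise of its own. Hence Theorem \ref{thm:above} gives $\limsup h(p_c)\leq\alpha$. As $p_\MW\leq p_c$, both limits equal $\alpha$. By passing to subsequences, we see that $h(p_c(D,k))-k/D\to0$ uniformly over $\theta\leq k/D\leq1-\theta$, for every $\theta>0$.

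For the remaining values of $k$ we use
\begin{align}\label{mono}
p_c(D+1,k)\leq p_c(D,k)\leq p_c(D+1,k+1).
\end{align}
To see the first inequality, place the $D$-dimensional torus in the larger one as a coordinate hyperplane. This inclusion is injective on homology. A decoder for the larger torus therefore gives one for the smaller, by sampling the noise on the other cells. For the second inequality, consider the $(k+1)$-cells $(x,I)$ with $i\in I$ and $x_i=0$, for a fixed $i\in[D+1]$. They form a copy of the $(D,k)$ model, whose syndrome is part of $\partial z$. Every flat cocycle lies in one of these $D+1$ copies and is a flat cocycle there. Decoding the copies thus yields the parities of $z$ on all flat cocycles, and these together with $\partial z$ determine $z+B$.

Let $\theta$ be small and $D$ large. If $k/D<\theta$, choose $j$ with $(k+j)/(D+j)\in[\theta,2\theta]$. Then \eqref{mono} gives $h(p_c(D,k))\leq2\theta+o(1)$. If $k/D>1-\theta$, choose $j$ with $k/(D+j)\in[1-2\theta,1-\theta]$. Then $h(p_c(D,k))\geq1-2\theta-o(1)$. Letting $\theta\to0$ completes the proof.\qed

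\end{document}
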